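# The exact strength of the Fundamental Theorem of Statistical Learning, and a computable equivalence of private and online learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how non-constructive the theorem "finite VC dimension implies PAC learnability" is. Its Weihrauch degree is the finitary diagonalization problem $\mathsf{DNC}_*$, which answers both open questions of Brattka and Chirache. With a $k$-valued diagonalizing oracle, the optimal sample size is $\Theta((d+\log k+\log(1/\beta))/\alpha^2)$. In reverse mathematics, three readings of the theorem have three different strengths, two of them strictly below weak König's lemma.

We then prove that differentially private learning and online learning are equivalent for computable learners, by black-box reductions in both directions. Their common Weihrauch degree lies strictly between PAC learning and weak König's lemma.

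## 1. Introduction

A class of binary hypotheses is PAC learnable exactly when its VC dimension is finite. It is privately learnable exactly when it is online learnable [2, 8]. These theorems assert that certain learners exist. We ask what it takes to compute them.

Throughout, the domain is $\mathbb N$. As in [4], learners are defined on all samples. They may be improper, meaning that their hypotheses need not belong to the class.

### Previous results

Let $\mathsf{IPAC}^+$ be the following problem: given an enumeration of a class and a bound on its VC dimension, find a learner and a sample complexity. In $\mathsf{IPAC}^+_{<d}$ no bound is given, but the dimension is promised to be below $d$.

The problem $\mathsf{DNC}_k$ asks for a $k$-valued function that is diagonally non-computable relative to the input. In $\mathsf{DNC}_*$ the solver may choose $k$. The problems $\mathsf{DNC}_k$ decrease strictly with $k$, and $\mathsf{DNC}_2$ is equivalent to weak König's lemma $\mathsf{WKL}$ [5].

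Building on [1, 10, 17], Brattka and Chirache [4] proved
$$\mathsf{DNC}_*\le_W \mathsf{IPAC}^+_{<2}\le_W \mathsf{IPAC}^+_{<3}\le_W\cdots\le_W \mathsf{IPAC}^+<_W\mathsf{WKL}.$$
They asked whether the hierarchy $\mathsf{IPAC}^+_{<d}$ is strict, and whether any of its levels reduces to $\mathsf{DNC}_k$ for some $k>2$. They also noted that the Fundamental Theorem had not been analysed in reverse mathematics.

The classical proof that private learning implies online learning passes through Littlestone dimension [2]. That route is blocked for computable learners: Delle Rose, Kozachinskiy and Steifer [11] showed that finite *effective* Littlestone dimension is necessary, but not sufficient, for computable online learning. A black-box reduction was known for pure differential privacy [14]. For polynomial-time learners, both directions of the equivalence fail under cryptographic assumptions [6, 7]. To my knowledge, the computable case has not been settled before.

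### New results

Section 2 gives the definitions.

**Theorem 1.** For $2\le d<\infty$,
$$\mathsf{IPAC}^+\equiv_W\mathsf{IPAC}^+_{<d}\equiv_W\mathsf{DNC}_*,\qquad\text{and}\qquad \mathsf{IPAC}^+_{<\infty}\equiv_W\mathsf{DNC}_*\times\mathsf C_{\mathbb N}.$$

So the hierarchy collapses, and every $\mathsf{DNC}_k$ suffices for learning. A weaker oracle costs more data, at the following rate.

**Theorem 2.** Let $d\ge1$, $k\ge2$ and $0<\alpha,\beta<1/64$. Let $n$ be least such that some Weihrauch reduction to $\mathsf{DNC}_k$ produces, for every class of VC dimension at most $d$, a learner that is $(\alpha,\beta)$-accurate on samples of size $n$. Then, with absolute constants,
$$n=\Theta\!\left(\frac{d+\log k+\log(1/\beta)}{\alpha^2}\right).$$

In second-order arithmetic, let $\mathsf{FT}$ say that every class of finite VC dimension has a learner with a sample complexity. Let $\mathsf{FT}(c)$ say that, for every $d$, every class of dimension at most $d$ has a learner with sample complexity
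$$m(i,j)=c\,4^i\,(d(i+1)+j+1)$$
for $\alpha=2^{-i}$ and $\beta=2^{-j}$. Let $\mathsf{DNR}(k,f)$ say that there is a $k$-valued diagonally non-computable function relative to $f$.

**Theorem 3.** There is a standard integer $c_0$ such that $\mathsf{RCA}_0$ proves:

1. $\mathsf{FT}\leftrightarrow\forall f\,\exists k\,\mathsf{DNR}(k,f)$;
2. $\exists c\,\mathsf{FT}(c)\leftrightarrow\exists k\,\forall f\,\mathsf{DNR}(k,f)$;
3. $\mathsf{FT}(c)\leftrightarrow\mathsf{WKL}$, for each standard $c\ge c_0$.

Dorais, Hirst and Shafer [12] proved that the three right-hand sides have strictly increasing strength over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$, and coincide over $\mathsf{RCA}_0+\mathsf I\Sigma^0_2$. The same therefore holds for the three readings of the Fundamental Theorem.

**Theorem 4.** The following transformations are computable. They apply to any nonempty class $C\subseteq2^{\mathbb N}$ and need no access to $C$.

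1. A weak private learner for $C$ yields an online learner for $C$ together with a mistake bound.
2. An online learner for $C$ with mistake bound $M$, together with rationals $\alpha,\beta,\varepsilon,\delta\in(0,1]$, yields an $(\varepsilon,\delta)$-private, $(\alpha,\beta)$-accurate learner for $C$. Its sample size is $O_{M,\alpha,\beta,\varepsilon}(\log(2/\delta))$.

Thus **a class is computably privately learnable if and only if it is computably online learnable**. By [11], finite effective Littlestone dimension does not characterize either property.

Finally, let $\mathsf{ONL}^+$ and $\mathsf{PRIV}^+$ take as input an enumerated class and a bound on its Littlestone dimension. The first asks for an online learner with a mistake bound. The second asks for a weak private learner.

**Theorem 5.**
$$\mathsf{IPAC}^+<_W\mathsf{ONL}^+\equiv_W\mathsf{PRIV}^+<_W\mathsf{WKL}.$$
Moreover, $\mathsf{ONL}^+$ is incomparable with $\mathsf{DNC}_k$ for every $k\ge3$.

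## 2. Preliminaries

Write $[N]=\{0,\dots,N-1\}$.

**Problems.** A *name* of a nonempty closed class $C\subseteq2^{\mathbb N}$ is a sequence $(h_s)$ dense in $C$. This is equivalent to the positive information of [4].

A Weihrauch reduction $P\le_W Q$ consists of computable maps $K$ and $H$. For each name $p$ of an instance of $P$, $K(p)$ names an instance of $Q$. For each name $q$ of a solution of that instance, $H(p,q)$ names a solution of the original instance.

The set $\mathsf{DNC}_k(p)$ consists of the functions $g:\mathbb N\to[k]$ with $g(e)\ne\varphi^p_e(e)$ for all $e$. We regard $e$ as a *query* that *forbids* the value $\varphi_e^p(e)$ if this computation halts. The problem $\mathsf{DNC}_*$ asks for some $k\ge2$ and some $g\in\mathsf{DNC}_k(p)$. By the s-m-n theorem, this agrees with the definition in [4].

The problem $\mathsf C_{\mathbb N}$ is equivalent to finding an upper bound for a bounded sequence. It suffices to compute a finite VC dimension from a name [4].

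**PAC learning.** A learner $A$ maps finite samples from $\mathbb N\times\{0,1\}$ to hypotheses in $2^{\mathbb N}$. Put $\operatorname{err}_D(h)=\Pr_{(x,y)\sim D}[h(x)\ne y]$. The learner is *$(\alpha,\beta)$-accurate* for $C$ at size $n$ if, for every distribution $D$,
$$\Pr_{S\sim D^n}\Big[\operatorname{err}_D(A(S))>\inf_{h\in C}\operatorname{err}_D(h)+\alpha\Big]\le\beta.$$
It has *sample complexity* $m$ if it is $(2^{-i},2^{-j})$-accurate at all sizes $n\ge m(i,j)$.

We use two standard facts ([16, Theorem 6.8], [3, Theorem 5.2]).

- **(U)** In a class of VC dimension at most $d$, with $O((d+\log(2/\beta))/\alpha^2)$ examples, all empirical errors are within $\alpha$ of the true errors with probability at least $1-\beta$.
- **(L)** For $\alpha,\beta<1/64$, an $(\alpha,\beta)$-accurate learner for a class of VC dimension $d\ge1$ needs $\Omega((d+\log(1/\beta))/\alpha^2)$ examples.

We also use an elementary estimate. For a distribution $\mu$ on $\mathbb N$ and $\alpha\in(0,1]$, let $N^*$ be least with $\mu(x\ge N^*)\le\alpha/2$. Let $N$ be one plus the maximum of $b$ independent draws. Since $\mu(x\ge N^*-1)>\alpha/2$,
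$$\Pr[N<N^*]\le\exp(-\alpha b/2).\tag{1}$$

**Online learning.** A learner $L$ has *mistake bound* $M$ for $C$ if, on every sequence of examples $z_t=(x_t,h(x_t))$ with $h\in C$, at most $M$ indices $t$ satisfy $L(z_1,\dots,z_{t-1})(x_t)\ne h(x_t)$. The least achievable bound is the Littlestone dimension of $C$ [15].

**Private learning.** A randomized learner of sample size $n\ge1$ consists of a sequence of hypotheses $(g_a)$ and, for each sample of size $n$, a distribution on the indices $a$. Its name supplies $n$, the hypotheses and the probabilities. Computable randomized learners correspond to probabilistic algorithms that halt almost surely on every sample and return a program for a total hypothesis.

The learner is *$(\varepsilon,\delta)$-private* if, for samples differing in one example, the two index distributions satisfy $P(W)\le \exp(\varepsilon) P'(W)+\delta$ for every set $W$.

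It is a *weak private learner* for $C$ if it is $(1,\frac1{20n})$-private and has expected error at most $1/4$ on every distribution labelled by a member of $C$.

## 3. The degree of PAC learning

A $\mathsf{DNC}_k$ oracle reduces an enumerated finite object to $k-1$ explicit candidates. Cenzer and Hinman [9] proved related results for sets of bounded cardinality. We need a version that preserves an arbitrary hereditary property.

**Lemma 6 (covering).** Let $\mathcal F$ be an explicitly given family of subsets of a finite set, closed under subsets. Suppose a given program with oracle $p$ enumerates some $E\in\mathcal F$. From $k$ and $g\in\mathsf{DNC}_k(p)$ one can compute at most $k-1$ members of $\mathcal F$, one of which contains $E$.

*Proof.* Let $T$ be the finite tree of repetition-free sequences whose range lies in $\mathcal F$. Let $\tau\in T$ list $E$ in order of first appearance.

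For each antichain $\{\sigma_0,\dots,\sigma_{k-1}\}$ in $T$, form the query that runs the enumeration and forbids $i$ if $\sigma_i$ turns out to be a prefix of $\tau$. At most one $\sigma_i$ is such a prefix. So the answer of $g$ names a node that is not a prefix of $\tau$.

Delete all the named nodes and their extensions. The node $\tau$ survives, and no antichain of size $k$ does. The remaining tree therefore has at most $k-1$ leaves, and one of them extends $\tau$. Output their ranges. ∎

**Proposition 7.** Let $p$ name a class $C$ of VC dimension at most $d$. From $d$, $k$ and $g\in\mathsf{DNC}_k(p)$ one can compute a learner for $C$ with sample complexity $O((d+\log k+\log(1/\beta))/\alpha^2)$.

*Proof.* For each $N$, the set of restrictions of members of $C$ to $[N]$ is enumerable from $p$. Apply Lemma 6 to the family of subsets of $\{0,1\}^N$ of VC dimension at most $d$. Extend all the resulting strings by zeros. This gives an explicit finite class $H_N$ with two properties:

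- it is a union of fewer than $k$ classes of dimension at most $d$;
- every member of $C$ agrees on $[N]$ with a member of $H_N$.

Given $n\ge2$ examples, let $N$ be one plus the largest point among the first $\lfloor n/2\rfloor$. Return a member of $H_N$ with fewest errors on the remaining examples. On smaller samples, return $0$.

Suppose $n$ is at least a sufficiently large constant times the stated bound. By (1), except with probability $\beta/2$, we have $D(x\ge N)\le\alpha/2$. In that case
$$\min_{H_N}\operatorname{err}_D\le\inf_C\operatorname{err}_D+\alpha/2.$$
Condition on the first half of the sample. Apply (U) to each piece of $H_N$, with parameters $\alpha/4$ and $\beta/(2k)$. Except with probability $\beta/2$, the returned hypothesis is within $\alpha/2$ of the best in $H_N$. ∎

For the converse we recall the construction of [4], with the no-free-lunch argument of [1, 17]. We will need its explicit bound.

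Fix a primitive recursive family of pairwise disjoint sets $I_{e,r}$ of even numbers, with $|I_{e,r}|=r\ge1$. Identify numbers below $2^r$ with words in $\{0,1\}^r$. Given $p$, define $h_{e,r,s}$ as follows. If $\varphi_e^p(e)$ halts within $s$ steps with a value $w<2^r$, then $h_{e,r,s}$ spells $w$ on $I_{e,r}$ and vanishes elsewhere. Otherwise $h_{e,r,s}=0$.

Let $C_p$ be the resulting class. Its distinct nonzero members have disjoint supports. So its VC and Littlestone dimensions are at most $1$.

**Lemma 8.** Suppose $A$ learns $C\supseteq C_p$ with sample complexity $m$. Put $n=m(3,3)+1$ and $r=2n$. Then $C$ shatters no set of $r$ points. From $A$ and $r$ one can compute a member of $\mathsf{DNC}_{2^r}(p)$.

*Proof.* Fix $r$ points. For $w\in\{0,1\}^r$, let $D_w$ be uniform on these points labelled by $w$. Let $a(w)$ be the expected error of $A$ on $n$ examples from $D_w$. It is a rational number computable from $A$.

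A random test point is absent from the sample with probability at least $1/2$. If $w$ is uniform, the label of an absent point is independent of the sample. Hence some $w$ has $a(w)\ge1/4$.

If $C$ realizes $w$, however, then $a(w)\le\frac18+\frac78\cdot\frac18<\frac14$. So the points are not shattered.

Let $g(e)$ be the least $w$ with $a(w)\ge1/4$ for the points $I_{e,r}$. Then $g(e)\ne\varphi^p_e(e)$. ∎

**Proof of Theorem 1.** Lemma 8 and Proposition 7 give
$$\mathsf{DNC}_*\le_W\mathsf{IPAC}^+_{<d}\le_W\mathsf{IPAC}^+\le_W\mathsf{DNC}_*.$$

The oracle instance in Proposition 7 is just $p$, independently of $d$. We may therefore compute $d$ in parallel using $\mathsf C_{\mathbb N}$. Hence $\mathsf{IPAC}^+_{<\infty}\le_W\mathsf{DNC}_*\times\mathsf C_{\mathbb N}$.

Conversely, given $p$ and a bounded sequence $q$, enumerate $C_p$ together with all hypotheses supported on the first $\max q$ odd numbers. This class has finite VC dimension. Lemma 8 turns a learner for it into a solution of $\mathsf{DNC}_*(p)$ and a bound $r>\max q$. ∎

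## 4. The optimal sample size

Let $p_{t,h}$ be the sequence whose $t$-th term is $h$ and whose other terms are the zero hypothesis. It names $\{0,h\}$. Let $p^0$ be the all-zero sequence. As $t\to\infty$, the names $p_{t,h}$ converge to $p^0$ uniformly in $h$.

**Proof of Theorem 2.** Proposition 7 gives the upper bound. Fact (L) gives the terms $d$ and $\log(1/\beta)$ in the lower bound. It remains to prove $n=\Omega(\log k/\alpha^2)$ for $k\ge3$.

Let $(K,H)$ be a reduction achieving size $n$. Put $r=\lfloor\log_2(k-1)\rfloor\ge1$. Consider the finitely many output bits
$$A(S)(x),\qquad S\in([r]\times\{0,1\})^n,\quad x\in[r].$$
The set $\mathsf{DNC}_k(K(p^0))$ is compact. So a single finite prefix of $p^0$ suffices for $H(p^0,g)$ to compute these bits, for all $g$ in that set. Choose $t$ so that every $p_{t,h}$ extends this prefix.

Let $h$ range over the $2^r\le k-1$ hypotheses supported on $[r]$. One of the names $p_{t,h}$ is $p^0$. At each query, the instances $K(p_{t,h})$ together forbid at most $k-1$ values. They therefore have a common solution $g$.

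The learners $H(p_{t,h},g)$ all agree on the bits above. Their common restriction is thus $(\alpha,\beta)$-accurate against every $h\in\{0,1\}^r$, for every distribution on $[r]\times\{0,1\}$. By (L), $n=\Omega(r/\alpha^2)$. ∎

The $\log k$ term is thus necessary even for classes with at most two members.

## 5. Reverse mathematics

In $\mathsf{RCA}_0$, a class is a sequence $(h_s)$. It has dimension at most $d$ if no finite set of its terms shatters $d+1$ points. A pair $(A,m)$ learns it if
$$\Pr_{S\sim D^n}[\operatorname{err}_D(A(S))>\operatorname{err}_D(h_s)+2^{-i}]\le2^{-j}$$
for all $i,j,s$, all $n\ge m(i,j)$ and all finitely supported rational $D$. Failure of this inequality is an open condition on $D$, so classically the restriction on $D$ changes nothing.

**Proof of Theorem 3.** We first formalize Proposition 7. Let $f$ code the class, and let $g$ witness $\mathsf{DNR}(k,f)$ with $k\ge2$.

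For each $N$, the set of restrictions $h_s|_{[N]}$ exists by bounded $\Sigma^0_1$ comprehension. By $\Sigma^0_1$ bounding, its enumeration is complete at some stage. Hence the sequence $\tau$ in Lemma 6 exists, and the rest of that proof concerns coded finite sets. The classes $H_N$ and the learner are primitive recursive in $g$, so they exist.

In place of (U), use the Vapnik–Chervonenkis inequality [3, Theorem 4.3] with Sauer's lemma. For a class of dimension at most $d$ and $b$ examples, the probability that some empirical error deviates by at least $\gamma$ is at most
$$4\sum_{l\le d}\binom{2b}{l}\exp(-b\gamma^2/8).$$
We need this only for coded finite classes and finitely supported rational distributions. In that case its proof, by Sauer's lemma, symmetrization and Hoeffding's inequality, uses finite sums, elementary estimates and induction on primitive recursive predicates. It is therefore available in $\mathsf{RCA}_0$, as is (1).

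Take $\gamma=2^{-i}/4$ and sum over the fewer than $k$ pieces of $H_N$. For a standard constant $c_0$, we obtain the sample complexity
$$c_0\,4^i\big(d(i+1)+j+\lceil\log_2k\rceil\big)\le c_0\lceil\log_2k\rceil\,4^i\,(d(i+1)+j+1).$$
This proves the right-to-left implications in parts 1 and 2. It also shows that $\forall f\,\mathsf{DNR}(2,f)$ implies $\mathsf{FT}(c_0)$.

Conversely, the sequence defining $C_f$ exists by $\Delta^0_1$ comprehension, and Lemma 8 is a finite averaging argument. So $\mathsf{FT}$ gives $\mathsf{DNR}(k,f)$ with $k=4^{m(3,3)+1}$. This completes part 1.

Under $\mathsf{FT}(c)$, applied with $d=1$, this $k$ depends only on $c$. This completes part 2.

If $c$ is standard, then so is $k$. For each standard $k\ge2$, the statement $\forall f\,\mathsf{DNR}(k,f)$ is equivalent to $\mathsf{WKL}$ over $\mathsf{RCA}_0$ (see [12, Section 2]). This gives part 3. ∎

## 6. From a private learner to an online learner

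We prove Theorem 4(1). The algorithm builds a tree of types, as in the Erdős–Rado proof of Ramsey's theorem. Its analysis adapts the use of Ramsey's theorem and binary search in [2].

Let $A$ be a weak private learner of sample size $n$. Using a fixed procedure, compute numbers $q(T,x)\in\{0,\frac1{100},\dots,1\}$ within $1/100$ of $\Pr[A(T)(x)=1]$.

### The algorithm

Maintain a rooted tree, initially just a root. Each other node stores one labelled example. The *type of $x$ at a node $v$* is the function $T\mapsto q(T,x)$, where $T$ ranges over $n$-tuples of examples stored on the path to $v$, including $v$. A node has at most one child for each type.

To predict at $x$:

1. Start at the root. While the current node has a child for the type of $x$ at that node, move to that child.
2. Predict the label stored at the node reached, or $0$ if it is the root.
3. After a mistake, store the example in a new child of that node, for that type.

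The number of mistakes equals the number of non-root nodes. A node of depth $j$ has at most $101^{j^n}$ children. It therefore suffices to bound the depth by a computable function of $n$ when the labels come from some $h\in C$.

### The depth bound

Put
$$s=20n^2,\qquad\eta=\frac1{100s},\qquad r=(300s)^2.$$
By the finite Ramsey theorem, we can compute $R$ such that every colouring of the $(s+1)$-subsets of $\{1,\dots,R\}$ with $(200s+1)^{s+1}$ colours has a homogeneous set of size $s+2^{r+1}$. We show that the depth is less than $2R$.

Suppose otherwise. Labels alternate along every path, so some path begins
$$(v_1,1),(u_1,0),\dots,(v_R,1),(u_R,0).$$
For nonempty $I\subseteq\{1,\dots,R\}$, let $G_I$ be the random hypothesis that $A$ returns on $n$ independent uniform draws from the pairs indexed by $I$. Define
$$\Delta_j(g)=g(v_j)-g(u_j),\qquad F(I,j)=\mathbb E\,\Delta_j(G_I).$$
We use three facts.

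**(a) If $j>\max I$, then $|F(I,j)|\le1/50$.** Indeed, $v_j$ and $u_j$ have the same type at the node of depth $2j-2$.

**(b) If $|J|=s+1$, then $F(J\setminus\{j\},j)\ge2/5$ for some $j\in J$.** On the uniform distribution over the pairs in $J$, the error of $g$ is $\frac12(1-\operatorname{avg}_{j\in J}\Delta_j(g))$. Accuracy therefore gives some $j\in J$ with $F(J,j)\ge1/2$. Pair $j$ is sampled with probability at most $n/s$. Conditioning on its absence changes the expectation by at most $2n/s\le1/10$.

**(c) If $I$ and $I'$ have size $s$ and differ by one replacement, then every $[0,1]$-valued $\phi$ satisfies**
$$\mathbb E\,\phi(G_I)\le3\,\mathbb E\,\phi(G_{I'})+\frac3{40s}.$$
To see this, couple the two samples by matching the replaced index with its replacement. If that index is never drawn, the samples coincide. It is drawn exactly once with probability at most $n/s$, and then privacy applies. It is drawn more often with probability at most $n^2/(2s^2)$. The additive loss is at most $\frac ns\cdot\frac1{20n}+\frac{n^2}{2s^2}=\frac3{40s}$.

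Colour $J=\{j_0<\dots<j_s\}$ by the vector $(\lfloor F(J\setminus\{j_i\},j_i)/\eta\rfloor)_{i\le s}$. Take a homogeneous set $V$ of size $s+2^{r+1}$. There are then numbers $a_0,\dots,a_s$ such that
$$|F(I,j)-a_i|\le\eta\tag{2}$$
whenever $I\subseteq V$ has size $s$, $j\in V\setminus I$, and exactly $i$ members of $I$ are below $j$. By (a) and (b),
$$\max_i a_i-a_s\ge\tfrac25-\tfrac1{50}-2\eta>0.37.\tag{3}$$

We next show that consecutive $a_i$ are close. Fix $1\le i\le s$. Let $I^*$ consist of the $i-1$ smallest and the $s-i$ largest members of $V$. Among the remaining members, choose $2^{r+1}-1$ and rename them $1,\dots,2^{r+1}-1$ in order. For odd $t$ in this range, put $I_t=I^*\cup\{t\}$.

Choose such a $t$ uniformly. Binary search for $t$ compares it with even numbers $j_1,\dots,j_r$. Let $\xi_l=1$ if $j_l<t$, and $\xi_l=-1$ otherwise. These signs are independent and uniform, and $j_l$ depends only on $\xi_1,\dots,\xi_{l-1}$. Put
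$$Z_t(g)=\frac1r\sum_{l=1}^r\xi_l\,\Delta_{j_l}(g)\in[-1,1].$$

For fixed $g$ the summands are orthogonal, so $\mathbb E_t|Z_t(g)|\le r^{-1/2}$. Apply (c) with $\phi=|Z_t|$, $I=I_t$ and $I'=I_1$, and average over $t$:
$$\big|\mathbb E_t\,\mathbb E\,Z_t(G_{I_t})\big|\le\frac3{\sqrt r}+\frac3{40s}=\eta+\frac3{40s}.$$
By (2), the expectation on the left is within $\eta$ of $(a_{i-1}-a_i)/2$. Hence
$$|a_{i-1}-a_i|\le4\eta+\frac3{20s}=\frac{0.19}s.$$
Summing over $i$ contradicts (3). ∎

## 7. From an online learner to a private learner

We prove Theorem 4(2). Bun, Livni and Moran [8] run a tournament among hypotheses and then privately release those that occur often. Both steps test hypotheses for equality, which is undecidable here. Moreover, a program for a frequent hypothesis may reveal the sample that produced it.

We instead encode hypotheses by sets of points, and release frequent points. The tournament appears only in the analysis.

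### Codes

Let $L$ have mistake bound $M$ for $C$. A *mistake sequence* is a sequence of examples on each of which $L$ errs, given the preceding ones. A mistake sequence labelled by a member of $C$ has length at most $M$.

Given $f\in2^{\mathbb N}$, scan $x=0,1,2,\dots$, maintaining a sequence $\tau$ that starts empty. Whenever $L(\tau)(x)\ne f(x)$, append $(x,f(x))$ to $\tau$. The *code* $E(f)$ is the set of points appended. Induction on $x$ shows the following.

- The restriction $f|_{[N]}$ and the set $E(f)\cap[N]$ determine each other, computably in $L$.
- The first point at which $f$ and $f'$ differ lies in exactly one of their codes.
- Every finite set $E$ is the code of a unique hypothesis $g_E$, computable from $L$ and $E$.

For a sample $\sigma$, let $\Gamma(\sigma)$ consist of the $M+1$ smallest elements of $E(L(\sigma))$, or all of them if there are fewer. We can compute $\Gamma(\sigma)\cap[N]$ from $L$, $\sigma$ and $N$.

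### Finding a frequent code

Put $b=\lceil2(M+2)/\alpha\rceil$ and $\rho=2^{-(M+2)}$. Given $2^{M+2}b$ unlabelled points, let $N$ be one plus the maximum of the first $b$. Let $X_0$ be the set of all the points, and put
$$X_{j+1}=X_j\cup\bigcup_{\sigma\in(X_j\times\{0,1\})^{\le M}}\big(\Gamma(\sigma)\cap[N]\big),\qquad X=X_{M+1}.$$
The set $X$ is computable on every input. Since $|X_{j+1}|\le|X_j|+(M+1)(2|X_j|+1)^M$, its size is at most a computable number $B=B(M,\alpha)\ge1$.

**Lemma 9.** For every $h\in C$ and every distribution $\mu$ on $\mathbb N$, there is a set $E$ such that
$$|E|\le M,\qquad\mu(g_E\ne h)\le\alpha,\qquad\Pr[E\subseteq X]\ge\rho,$$
when the points are drawn independently from $\mu$.

*Proof.* Take a complete binary tree of height $M+1$, with leaves at height $0$. Divide the points after the first $b$ into batches $T_v$ of size $b$, one for each node $v$.

To *train* a sequence $\sigma$ on $T_v$, repeatedly append $(x,h(x))$, where $x$ is the first point of $T_v$ at which $L(\sigma)$ disagrees with $h$. If $\sigma$ is a mistake sequence labelled by $h$, this process stops and yields another such sequence.

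We define mistake sequences $\sigma_v$, some of which may be undefined, and write $f_v=L(\sigma_v)$.

- At a leaf $v$, train the empty sequence on $T_v$.
- Suppose $v$ has children $u,u'$ whose sequences are defined. Let $x_v$ be the least point of $\Gamma(\sigma_u)\cup\Gamma(\sigma_{u'})$ at which $f_u$ or $f_{u'}$ disagrees with $h$. Append $(x_v,h(x_v))$ to the sequence of the first child that errs there, and train the result on $T_v$.
- If a child's sequence is undefined, or there is no such point, leave $\sigma_v$ undefined.

Each $\sigma_v$ depends only on the batches in the subtree at $v$. When defined, its length is at least the height of $v$ and at most $M$. So it is undefined at the root.

Call every leaf *visible*. Call an internal node $v$ visible if its children are visible, $x_v$ exists, and $x_v<N$. By induction, the sequence at a visible node of height $j$ has all its points in $X_j$. Since $j\le M$,
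$$\Gamma(\sigma_v)\cap[N]\subseteq X\quad\text{for every visible }v.\tag{4}$$

The root is not visible. Hence some invisible node has two visible children $u,u'$. Both $f_u$ and $f_{u'}$ then agree with $h$ on
$$(\Gamma(\sigma_u)\cup\Gamma(\sigma_{u'}))\cap[N].$$
Each of their codes has at most $M$ elements below $N$. Otherwise its first $M+1$ elements would form a mistake sequence labelled by $h$.

It follows that $f_u$ and $f_{u'}$ agree on $[N]$. Indeed, a first difference below $N$ would lie in one of their codes, hence in the displayed set, where both agree with $h$.

Let $N^*$ be as in (1), so that $\Pr[N\ge N^*]\ge1/2$. Put $W_v=E(f_v)\cap[N^*]$ when $\sigma_v$ is defined. Let $\mathcal G_u$ be the event that $N\ge N^*$, $u$ is visible, and $|W_u|\le M$. There are fewer than $2^{M+1}$ sibling pairs. So some fixed pair $u,u'$ satisfies
$$\rho\le\Pr[\mathcal G_u,\ W_u=W_{u'}]=\sum_E\Pr[\mathcal G_u,\ W_u=E]\,\Pr[W_{u'}=E].$$
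The factorization holds because the two events depend on disjoint batches. Consequently, some $E$ with $|E|\le M$ has $\Pr[\mathcal G_u,\ W_u=E]\ge\rho$.

On this event $E\subseteq\Gamma(\sigma_u)\cap[N]$, so $E\subseteq X$ by (4).

On the same event, $g_E$ agrees with $f_u$ on $[N^*]$, and $f_u$ agrees with $h$ on $T_u$. Thus $T_u$ misses the fixed set $\{x<N^*:g_E(x)\ne h(x)\}$ with probability at least $\rho$. That set therefore has measure at most $\ln(1/\rho)/b\le\alpha/2$. The points $x\ge N^*$ contribute at most another $\alpha/2$. ∎

### The private learner

We finish as in [8], with a stable histogram and the exponential mechanism (see [13]). Put $\lambda=2B/\varepsilon$ and $\theta=1+\lambda\ln(2B/\delta)$. The sizes $t$ and $n'$ are chosen below.

1. Compute $X$ on each of $t$ disjoint parts of the sample, ignoring labels. Let $c(x)$ count the resulting sets that contain $x$.
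2. Independently for each $x$ with $c(x)\ge1$, put $x$ in a set $Y$ with probability $\Pr[c(x)+\mathrm{Lap}(\lambda)>\theta]$. Here $\mathrm{Lap}(\lambda)$ is Laplace noise of scale $\lambda$.
3. Take $n'$ fresh examples. Choose $E'\subseteq Y$ with $|E'|\le M$, with probability proportional to $\exp(-\varepsilon\,\ell(E')/2)$, where $\ell(E')$ counts the errors of $g_{E'}$ on those examples. Output $E'$ as the index of $g_{E'}$.

On every sample there are finitely many possible outputs, and their probabilities are computable from $L$.

*Privacy.* Changing an example used in step 1 changes at most $2B$ counts, each by one. If a changed count is positive on both inputs, the Laplace mechanism makes its inclusion bit $(\varepsilon/2B,0)$-private. If it changes between $0$ and $1$, the inclusion probabilities are $0$ and $\delta/4B$. By basic composition, $Y$ is $(\varepsilon,\delta)$-private.

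For fixed $Y$, step 3 is $(\varepsilon,0)$-private in its own examples. The two parts of the sample are disjoint, so the output is $(\varepsilon,\delta)$-private.

*Accuracy.* Given $D$, choose $h\in C$ with error within $\alpha$ of the infimum. Apply Lemma 9 to $h$ and the marginal of $D$, obtaining $E$. Choose $t$ so that
$$\rho t/2\ge\theta+\lambda\ln\frac{M+1}\beta\qquad\text{and}\qquad\rho t/8\ge\ln\frac1\beta.$$
By Chernoff's bound, at least $\rho t/2$ of the sets contain $E$, except with probability $\beta$. The Laplace tail bound then gives $E\subseteq Y$, except with a further probability $\beta$.

Step 3 has at most $(tB+1)^M$ candidates. Take
$$n'=O\!\left(\frac{M\log(tB+1)+\log(2/\beta)}{\alpha^2\varepsilon}\right).$$
By Hoeffding's inequality and the utility bound for the exponential mechanism, the output has error within $\alpha$ of the best candidate, except with probability $\beta$.

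The learner is therefore $(3\alpha,3\beta)$-accurate, and we rescale $\alpha$ and $\beta$. With the other parameters fixed, both $t$ and $n'$ can be taken to be $O(\log(2/\delta))$. ∎

To obtain a weak private learner, take $\alpha=\beta=1/8$ and $\varepsilon=1$, and decrease $\delta$ until the sample size $n$ satisfies $n\delta\le1/20$. This search terminates because $n=O(\log(2/\delta))$.

## 8. Online and private learning are harder than PAC learning

We prove Theorem 5. The equivalence $\mathsf{ONL}^+\equiv_W\mathsf{PRIV}^+$ follows from Theorem 4.

**Step 1: $\mathsf{DNC}_*\le_W\mathsf{ONL}^+\le_W\mathsf{WKL}$.**

Given a learner for $C_p$ with mistake bound $M$, run it along $I_{e,M+1}$, always supplying the label opposite to its prediction. The resulting word is not realized by $C_p$, so it differs from $\varphi^p_e(e)$. This gives the first reduction.

For a class of Littlestone dimension at most $d$, the learners with mistake bound $d$ form a nonempty closed subset of Cantor space. Its complement is enumerable from a name of the class. This gives the second reduction.

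**Step 2: $\mathsf{DNC}_k\not\le_W\mathsf{ONL}^+$ for $k\ge2$.**

We follow the compactness argument of [4], and show that even a single $k$-valued query cannot be answered. Represent the query by a stream that may eventually forbid one value.

Suppose $(K,H)$ is a reduction. Let $p$ be the stream that forbids nothing, and let $K(p)$ name $(C,d)$. Put $M=(k+1)(d+1)$. The learners for $C$ with mistake bound $M$ form a compact set. So one prefix of $p$ determines $d$ and suffices for $H$ to answer on $(L,M)$ for every such learner $L$.

Extend this prefix to streams $p_i$ forbidding $i$, for each $i<k$. They yield classes $C_i$ of Littlestone dimension at most $d$. A single learner has mistake bound $M$ for all of $C,C_0,\dots,C_{k-1}$: run their optimal learners in turn, switching after every $d+1$ mistakes.

With this learner, $H$ gives the same answer $i$ on all the streams. That answer is wrong on $p_i$.

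**Step 3: $\mathsf{ONL}^+\not\le_W\mathsf{DNC}_3$.**

Suppose $(K,H)$ is a reduction. We use only the names $p^0$ and $p_{t,h}$ of Section 4, with dimension bound $1$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. For $Z\subseteq\mathbb N\times2^{\mathbb N}$ with Borel sections, define
$$\nu(Z)=\lim_{t\to\mathcal U}\Pr_h[(t,h)\in Z],$$
where $h$ is uniformly random. This is a finitely additive probability measure. Call $Z$ *positive* if $\nu(Z)>0$. Call a finite ternary string *valid at* $(t,h)$ if it is a prefix of a member of $\mathsf{DNC}_3(K(p_{t,h}))$.

*Claim.* Suppose $\gamma$ is valid throughout two positive sets $Z^0$ and $Z^1$. Then $\gamma$ extends to some $g\in\mathsf{DNC}_3(K(p^0))$, each of whose prefixes is valid on a positive part of each set.

To prove the claim, extend $\gamma$ one query at a time. The sets of pairs $(t,h)$ at which the next query forbids $0$, $1$ or $2$ are disjoint. So for each of the two current positive sets, at most one answer removes all its measure. Some answer therefore leaves both positive.

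Suppose an entry of the resulting $g$ were forbidden for $K(p^0)$. By continuity, it would be forbidden at every $(t,h)$ with $t$ sufficiently large. This would leave measure zero, which proves the claim.

First apply the claim to the empty string, with both sets equal to the whole space. A finite prefix $\gamma$ of the resulting $g$ makes $H(p^0,g)$ announce a mistake bound $M$. Let $Z$ be the positive set on which $\gamma$ is valid, and let $S$ be the empty sample.

Now repeat the following $M+1$ times.

1. Choose $x$ such that both sets $Z^y=\{(t,h)\in Z:h(x)=y\}$ are positive. Such an $x$ exists, since otherwise finite additivity would give $\nu(Z)\le2^{-l}$ for every $l$.
2. Apply the claim to $\gamma$, $Z^0$ and $Z^1$, obtaining $g$. Extend $\gamma$ along $g$ far enough for $H(p^0,g)$ to compute its prediction $y$ at $x$ after the sample $S$.
3. Append $(x,1-y)$ to $S$. Replace $Z$ by the positive part of $Z^{1-y}$ on which $\gamma$ is valid.

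Only a finite prefix of $p^0$ has been read. The final set $Z$ is positive, so it contains a pair $(t,h)$ with $t$ large enough that $p_{t,h}$ extends this prefix. Extend $\gamma$ to a member of $\mathsf{DNC}_3(K(p_{t,h}))$.

On this input and oracle answer, $H$ announces the bound $M$. Yet its learner makes $M+1$ mistakes on $S$, which is labelled by $h$. This is a contradiction.

**Conclusion.** Theorem 1 gives $\mathsf{IPAC}^+\equiv_W\mathsf{DNC}_*\le_W\mathsf{DNC}_3$. Steps 1 and 3 therefore give $\mathsf{IPAC}^+<_W\mathsf{ONL}^+$. Steps 1 and 2, with $k=2$, give $\mathsf{ONL}^+<_W\mathsf{WKL}$. Since $\mathsf{DNC}_k\le_W\mathsf{DNC}_3$ for $k\ge3$, Steps 2 and 3 give the stated incomparability. ∎

## References

1. S. Agarwal, N. Ananthakrishnan, S. Ben-David, T. Lechner, R. Urner. On learnability with computable learners. ALT 2020.
2. N. Alon, R. Livni, M. Malliaris, S. Moran. Private PAC learning implies finite Littlestone dimension. STOC 2019.
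3. M. Anthony, P. Bartlett. *Neural Network Learning: Theoretical Foundations.* Cambridge University Press, 1999.
4. V. Brattka, G. Chirache. Uniform computability of PAC learning. arXiv:2601.18663, 2026.
5. V. Brattka, M. Hendtlass, A. Kreuzer. On the uniform computational content of computability theory. arXiv:1501.00433.
6. M. Bun. A computational separation between private learning and online learning. NeurIPS 2020.
7. M. Bun, A. Cohen, R. Desai. Private PAC learning may be harder than online learning. ALT 2024.
8. M. Bun, R. Livni, S. Moran. An equivalence between private classification and online prediction. FOCS 2020.
9. D. Cenzer, P. Hinman. Degrees of difficulty of generalized r.e. separating classes. *Archive for Mathematical Logic* 46, 2008.
10. V. Delle Rose, A. Kozachinskiy, C. Rojas, T. Steifer. Find a witness or shatter: the landscape of computable PAC learning. COLT 2023.
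11. V. Delle Rose, A. Kozachinskiy, T. Steifer. Effective Littlestone dimension. arXiv:2411.15109.
12. F. Dorais, J. Hirst, P. Shafer. Comparing the strength of diagonally non-recursive functions in the absence of $\Sigma^0_2$ induction. arXiv:1401.3823.
13. C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy.* 2014.
14. A. Gonen, E. Hazan, S. Moran. Private learning implies online learning: an efficient reduction. arXiv:1905.11311.
15. N. Littlestone. Learning quickly when irrelevant attributes abound. *Machine Learning* 2, 1988.
16. S. Shalev-Shwartz, S. Ben-David. *Understanding Machine Learning.* Cambridge University Press, 2014.
17. T. Sterkenburg. On characterizations of learnability with computable learners. COLT 2022.
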